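\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\nun}{\underline{n}}
\newcommand{\du}{\underline{d}}
\newcommand{\JK}{\operatorname{JK}}
\newcommand{\vol}{\operatorname{vol}}
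\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tres}{\operatorname{TorRes}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lr}[2]{\langle#1,#2\rangle}
\newcommand{\br}[1]{[#1]_{\gc}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Mixed toric residues and their exact region of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper continues the work of Szenes and Vergne \cite{SV2} on the Mixed Toric Residue Mirror Conjecture of Batyrev and Materov \cite{BM2}. The main theorem of \cite{SV2} says that a generating series of intersection numbers converges to a toric residue once the parameters are sufficiently degenerate. We determine exactly for which parameters this conclusion holds.

Let us recall the statement. Let $\A=[\alpha_1,\dots,\alpha_{\nun}]$ be a sequence of integral linear forms on an $r$-dimensional real vector space $\ga$ with lattice $\ga_\Z$. Assume that $\A$ generates the dual lattice and lies in an open half-space. A chamber $\gc$ of $\A$ defines a projective toric orbifold of dimension $\du=\nun-r$. A partition of the indices into nonempty sets $D_1,\dots,D_l$ gives classes $\theta_k=\sum_{i\in D_k}\alpha_i$. We call the partition \emph{nef} if all the $\theta_k$ lie in $\bar\gc$, and \emph{ample} if they lie in $\gc$. For a nef partition and a homogeneous polynomial $P$ of degree $\du$ in $\nun$ variables, consider
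\begin{equation}\label{series}
S_P(z)=\sum_{\lambda}\JK_\gc\left(
\frac{P(\alpha_1,\dots,\alpha_{\nun})\prod_{k}(-\theta_k)^{\lr{\theta_k}\lambda}}
{\prod_{i}\alpha_i^{\lr{\alpha_i}\lambda+1}}\right)\prod_i z_i^{\lr{\alpha_i}\lambda}.
\end{equation}
Here $\JK_\gc$ is the Jeffrey--Kirwan residue, and $\lambda$ runs over the lattice points of the cone polar to $\gc$. The coefficients are intersection numbers on the Morrison--Plesser moduli spaces. Absolute convergence depends only on the vector $\psi(z)=-\sum_i\log|z_i|\,\alpha_i$.

By \cite[Theorem 3.7]{SV2}, the series converges to a toric residue on the Cayley cone if $\psi(z)$ lies in $\gc$, far enough from the walls of certain cones attached to flags. The required distance comes from a degeneration argument and is not specified.

Our answer involves the function
\[
h(\lambda)=\sum_k\lr{\theta_k}\lambda\log|\lr{\theta_k}\lambda|
-\sum_i\lr{\alpha_i}\lambda\log|\lr{\alpha_i}\lambda|
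\]
and the set $K(\gc)$ of those $\lambda\in\ga$ for which $\gc$ lies in the cone generated by $\{\alpha_i;\ \lr{\alpha_i}\lambda\ge0\}$. This set is a finite union of simplicial cones, and it need not be convex. We prove the following (Theorem \ref{main} and Corollary \ref{nonnef}).
\begin{itemize}
\item For a nef partition, the series $S_P(z)$ converge absolutely for all $P$ \emph{if and only if}
\begin{equation}\label{ineq}
\lr{\psi(z)}\lambda>h(\lambda)\quad\text{for all }\lambda\in K(\gc)\setminus\{0\}.
\end{equation}
In that case the toric residue is defined at $z$ and is the sum of the series. For a generic $P$, the open domain of convergence is already given by \eqref{ineq}.
\item For an ample partition we decide the question for every single $P$ at every $z$. If $P(\alpha_1,\dots,\alpha_{\nun})\ne0$, then $S_P(z)$ converges absolutely if and only if \eqref{ineq} holds with $\ge$ in place of $>$, and $P(\alpha_1,\dots,\alpha_{\nun})$ vanishes to order at least \emph{three} at each $\lambda$ where equality occurs.
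\item The expansion of the toric residue on the region \eqref{ineq} needs no nef hypothesis. It holds for every partition and every chamber of the sequence $[\alpha_1,\dots,\alpha_{\nun},-\theta_1,\dots,-\theta_l]$.
\end{itemize}
For a nef partition which is not ample, special polynomials $P$ can have a larger domain (Example \ref{octic}). We do not determine all these larger domains.

The conjecture for hypersurfaces \cite{BM1} was proved in \cite{SV1} and by Borisov \cite{Bo}. Karu \cite{Ka} proved the mixed conjecture independently of \cite{SV2}. He identifies the series with the formal expansion of the toric residue at a vertex of the secondary polytope. Combined with \cite[Chapter 6]{GKZ}, this gives convergence on a component of the complement of the amoeba of the principal determinant. It gives no divergence, since factors of that determinant may cancel. More recently, Ontani \cite{On} extended the summation formula of \cite{SV1} to semi-positive nonabelian quotients, with convergence on some nonempty open set. Inequalities like \eqref{ineq} go back to Horn's work on hypergeometric series \cite{Ho}; for their relation to discriminants and amoebas see \cite{Kap,PST,NPT}. The coefficients of \eqref{series} are, however, sums of hypergeometric terms with cancellation. Our main point is the necessity of \eqref{ineq} and the behavior on its boundary.

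Several ideas in the proofs are borrowed. Following \cite{Bo,Ka}, we recognize the toric residue by its kernel and its value on the Hessian. We estimate the coefficients by Givental's localization on spaces of maps \cite{Gi}; see \cite{KOUY}, and \cite{BH,GM} for related bilinear identities. At the boundary we use the hyperbolicity of a polynomial at the edge of its amoeba \cite{BP}, a Puiseux series argument familiar from stable polynomials \cite{Kn}, and the Gaussian behavior of coefficients at a smooth pole \cite{PW}.

The paper is arranged as follows. In \S\ref{sec:res} we collect the formulas we need for toric and Jeffrey--Kirwan residues. In \S\ref{sec:conv} we find the region of convergence for an arbitrary configuration of vectors and study its boundary. In \S\ref{sec:mixed} we pass to the Cayley configuration. There only special elements of the dualizing ideal are available, and we show that they suffice to detect every boundary point. The appendix contains two local statements used in \S\ref{sec:conv}.

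\section{Formulas for the two residues}\label{sec:res}

\subsection{The data}
Let $V$ be a real vector space of dimension $d+1$ with a lattice $V_\Z$. Let $\M=[\mu_1,\dots,\mu_n]$ be a sequence which generates $V_\Z$, and on which some $g\in V^*$ takes the value $1$. Denote by $C$ the cone generated by $\M$. By a \emph{face} $\Phi$ we mean a nonzero face of $C$, possibly $C$ itself, and we put $I_\Phi=\{i;\ \mu_i\in\Phi\}$. For $\mu\in V_\Z$, let $e_\mu$ be the corresponding character of $T=\operatorname{Hom}(V_\Z,\C^*)$.

For $m\in\R^n$ put $\mu(m)=\sum m_i\mu_i$. Let $W\subset\R^n$ be the kernel of this map, and let $W_\Z=W\cap\Z^n$. We assume $r=\dim W\ge1$. The coordinates of $\R^n$ restrict to forms $\nu_i\in W^*$, and the linear relations among these are exactly
\begin{equation}\label{rel}
\sum_i a(\mu_i)\,\nu_i=0,\qquad a\in V^*.
\end{equation}
In particular $\sum\nu_i=0$. For $z\in(\C^*)^n$ put $\psi(z)=-\sum\log|z_i|\,\nu_i$, so that $|z^\lambda|=e^{-\lr{\psi(z)}\lambda}$ for $\lambda\in W_\Z$. The map $\psi$ is invariant under the action $z_i\mapsto z_ie_{\mu_i}(w)$ of $T$.

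An $r$-element set of indices $\sigma$ is a \emph{basis} if $(\nu_i)_{i\in\sigma}$ is a basis of $W^*$. Let $\vol(\sigma)$ be the absolute value of its determinant, and let $\bar\sigma$ be the complement of $\sigma$. By Gale duality, $\vol(\sigma)=|\det(\mu_i)_{i\in\bar\sigma}|$. A \emph{chamber} is a component of the complement in $W^*$ of all cones generated by fewer than $r$ of the $\nu_i$. Let $\CB(\gc)$ be the set of bases whose cone contains the chamber $\gc$.

The sets $\bar\sigma$, $\sigma\in\CB(\gc)$, are the maximal simplices of a regular triangulation of the convex hull of $\M$ \cite[Chapter 7]{GKZ}. Hence $\sum_{\sigma\in\CB(\gc)}\vol(\sigma)$ is the normalized volume $\Vol$ of this polytope.

\begin{definition}
For $\lambda\in W$ let $h(\lambda)=-\sum_i\lambda_i\log|\lambda_i|$, with $0\log0=0$. Put
\begin{align*}
K(\gc)&=\bigcup_{\sigma\in\CB(\gc)}\{\lambda\in W;\ \lambda_i\ge0\text{ for }i\in\sigma\},\\
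\Omega(\gc)&=\{\xi\in W^*;\ \lr\xi\lambda>h(\lambda)\text{ for all }\lambda\in K(\gc)\setminus\{0\}\}.
\end{align*}
A \emph{contact vector} of $\xi\in\partial\Omega(\gc)$ is a nonzero $\lambda\in K(\gc)$ with $\lr\xi\lambda=h(\lambda)$.
\end{definition}

The function $h$ is continuous and homogeneous of degree one, and each element of $\gc$ is positive on $K(\gc)\setminus\{0\}$. Thus $\Omega(\gc)$ is nonempty, open and convex. Its closure is given by the weak inequalities, every boundary point has a contact vector, and
\begin{equation}\label{recession}
\overline{\Omega(\gc)}+\gc\subset\Omega(\gc).
\end{equation}

These constructions apply to the sequence $(\mu_i)_{i\in I_\Phi}$ and the lattice it generates. Its space of relations is $W_\Phi=W\cap\R^{I_\Phi}$, and we write $\psi_\Phi$ for its map $\psi$. Restriction to $W_\Phi$ sends $\gc$ into the chamber $\gc_\Phi$ of the induced triangulation. A vector lies in $K(\gc)$ exactly when its negative entries are supported on a simplex. Therefore
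\begin{equation}\label{Kface}
K(\gc_\Phi)=K(\gc)\cap W_\Phi.
\end{equation}

\subsection{The toric residue and the principal determinant}
Let $S(C)$ be the algebra spanned by the $e_\mu$ with $\mu\in C\cap V_\Z$, graded by $g$. Let $I(C)$ be the ideal spanned by those with $\mu$ in the interior of $C$, and let $X=\operatorname{Proj}S(C)$. Fix a basis $a_0=g,a_1,\dots,a_d$ of $V_\Z^*$, and put $\partial_ae_\mu=a(\mu)e_\mu$.

We recall the following from \cite{Cox} and \cite[\S2]{BM1}. Suppose that $G_0,\dots,G_d\in S^1(C)$ have no common zero on $X$. Then $I^{d+1}(C)/\sum_jG_jI^d(C)$ is a line, spanned by $\Jac(G)=\det(\partial_{a_j}G_k)$. The toric residue $\tres_G$ is the functional on this line which takes the value $\Vol$ on $\Jac(G)$. If the $G_j$ lie in the span of the $e_{\mu_i}$, then $\tres_GQ$ is a rational function of $G$ whose denominator divides the resultant $\mathcal R(G)$. For generic such $G$,
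\begin{equation}\label{locgen}
\tres_GQ=\sum_w\frac{Q}{G_0\det(\partial_{a_j}G_k)_{j,k\ge1}}(w),
\end{equation}
where $w$ runs over the common zeros of $G_1,\dots,G_d$ on $X$.

Now put $x_i=z_ie_{\mu_i}$ and $f_z=\sum x_i$. For $G_j=\partial_{a_j}f_z$ we write $\tres_z$ for the toric residue. The resultant is then the principal determinant $E(z)$, and the Jacobian is
\[
H=\sum_{\sigma\text{ a basis}}\vol(\sigma)^2\,x^{\bar\sigma},\qquad x^{\bar\sigma}=\prod_{i\in\bar\sigma}x_i .
\]
Looking at the orbits of $X$ one at a time, we see that the zero set of $E$ in $(\C^*)^n$ is the union over all faces of the sets
\[
\Sigma_\Phi=\Big\{z;\ \sum_{i\in I_\Phi}z_ie_{\mu_i}(w)\,\mu_i=0\text{ for some }w\in T\Big\}.
\]
The $\nu_i$ with $i\notin I_\Phi$ span the annihilator of $W_\Phi$. Hence
\begin{equation}\label{amoeba}
\xi\in\psi(\Sigma_\Phi)\iff \xi|_{W_\Phi}=\psi_\Phi(u)\text{ for some }u\in W_{\Phi,\C}\cap(\C^*)^{I_\Phi}.
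\end{equation}

The next lemma is a case of the classical relation between traces and derivatives of resultants (cf.\ \cite{DJ}).

\begin{lemma}\label{logder}
If $E(z)\neq0$, then
\[
\frac{z_i}{E}\frac{\partial E}{\partial z_i}=\sum_{\sigma\not\ni i}\vol(\sigma)^2\,\tres_z x^{\bar\sigma}.
\]
\end{lemma}

\begin{proof}
For generic $G_1,\dots,G_d$, the resultant is proportional to $\prod_wG_0(w)$ as a function of $G_0$ \cite[Chapter 8]{GKZ}. Its logarithmic derivative in a direction $\dot G_0$ is thus $\sum_w(\dot G_0/G_0)(w)$. By \eqref{locgen}, this equals $\tres_G\Jac(\dot G_0,G_1,\dots,G_d)$. The identity extends by continuity to all $G$ with $\mathcal R(G)\ne0$, and by symmetry it holds in each of the other arguments. As $\Jac$ is multilinear, the chain rule gives $z_i\partial_{z_i}\log E=\tres_z(z_i\partial_{z_i}H)$.
\end{proof}

\subsection{Jeffrey--Kirwan residues and fixed points}
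Let $\rho_1,\dots,\rho_N$ be forms chosen from the $\nu_i$, with repetitions allowed, and assume that they lie in an open half-space. The Jeffrey--Kirwan residue \cite{BV} is a linear functional on the fractions of degree $-r$ whose denominators are products of the $\rho_j$. It vanishes when the forms in the denominator do not span $W^*$. On the reciprocal of the product of a basis $\sigma$ it equals $1/\vol(\sigma)$ if the cone of $\sigma$ contains $\gc$, and $0$ otherwise.

This functional computes integrals over the toric orbifold defined by the $\rho_j$ and $\gc$ \cite[\S2.2]{SV2}. The fixed point formula on that orbifold reads as follows. If $R$ is a polynomial of degree at most $N-r$, with part $R_0$ of degree $N-r$, then
\begin{equation}\label{fixed}
\JK_\gc\Big(\frac{R_0}{\prod_j\rho_j}\Big)=
\sum_\sigma\frac{R(u_\sigma)}{\vol(\sigma)\prod_{j\notin\sigma}(\rho_j(u_\sigma)+c_j)}.
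\end{equation}
The sum is over the bases $\sigma\subset\{1,\dots,N\}$ whose cone contains $\gc$. The point $u_\sigma$ solves $\rho_j+c_j=0$ for $j\in\sigma$, and the $c_j$ are any constants for which the denominators are nonzero.

Let $m\in\Z^n$ be such that $\mu(m)$ is interior to $C$. Then the $\nu_i$ with $m_i\le0$ lie in an open half-space. Otherwise \eqref{rel} would give a nonzero $a\in V^*$ which is nonnegative on $C$ and vanishes on every $\mu_i$ with $m_i>0$, and then $a(\mu(m))\le0$. We call $m$ \emph{admissible} if in addition $\sum m_i=d+1$, and we then define
\[
\br m=\JK_\gc\Big(\prod_i\nu_i^{m_i-1}\Big),
\]
the residue being taken for the forms $\nu_i$ with $m_i\le0$.

Fix real numbers $b_1,\dots,b_n$ such that $1,b_1,\dots,b_n$ are linearly independent over $\Q$. For a basis $\sigma$, let $L_\sigma$ be the set of $u\in W$ with $u_i+b_i\in\Z$ for all $i\in\sigma$. For $j\notin\sigma$ and $u\in L_\sigma$, the numbers $u_j+b_j$ are irrational and take finitely many values modulo $\Z$. For $u\in L_\sigma$, let $\Res_{\sigma,u}$ be $1/\vol(\sigma)$ times the coefficient of $\prod_{i\in\sigma}(\nu_i-u_i)^{-1}$ in the Laurent expansion at $u$. Up to a constant, it is an integral over a small torus.

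\begin{lemma}\label{deform}
Let $m$ be admissible. For $m_i\ge1$ let $\phi_i$ be a monic polynomial of degree $m_i-1$. For $m_i\le0$ let $1/\phi_i$ be a monic polynomial of degree $1-m_i$ with roots in $-b_i+\Z$. Then
\[
\br m=\sum_{\sigma\in\CB(\gc)}\sum_{u\in L_\sigma}\Res_{\sigma,u}\prod_i\phi_i(\nu_i).
\]
A basis $\sigma$ contributes only if $m_i\le0$ for all $i\in\sigma$.
\end{lemma}

\begin{proof}
For simple poles this is \eqref{fixed}. Multiple poles are obtained by letting simple ones collide inside fixed small tori of integration.
\end{proof}

Write $\epsilon_i$ for the standard basis of $\Z^n$, and $\epsilon_J=\sum_{i\in J}\epsilon_i$.

\begin{lemma}\label{identities}
\begin{enumerate}
\item If $\mu(m)$ is interior to $C$ and $\sum m_i=d$, then $\sum_ia(\mu_i)\br{m+\epsilon_i}=0$ for all $a\in V^*$.
\item For $\lambda\in W_\Z$, the sum over all bases $\sum_\sigma\vol(\sigma)^2\br{\epsilon_{\bar\sigma}-\lambda}$ equals $\Vol$ if $\lambda=0$, and vanishes otherwise.
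\end{enumerate}
\end{lemma}

\begin{proof}
In (1), all the denominators involve only the $\nu_i$ with $m_i\le0$. These lie in one half-space, so the claim follows from \eqref{rel} by linearity.

For $\lambda=0$, statement (2) is immediate from the definition of $\JK_\gc$. In general, put $p_\lambda=\prod(\nu_i+b_i)^{\lambda_i}$, and let $p_1,\dots,p_r$ correspond to a basis of $W_\Z$. Apply Lemma \ref{deform} with $\phi_i(y)=(y+b_i)^{m_i-1}$. The sum becomes a combination of integrals over small tori of the form
\[
\frac1{p_\lambda}\sum_\sigma\frac{\vol(\sigma)^2}{\prod_{i\in\sigma}(\nu_i+b_i)}\,du
=\frac1{p_\lambda}\frac{dp_1}{p_1}\wedge\dots\wedge\frac{dp_r}{p_r}.
\]
The equality is the Cauchy--Binet formula. For $\lambda\ne0$, the function $p_\lambda$ is a nontrivial monomial in the $p_j$, so this form is exact.
\end{proof}

\section{The region of convergence}\label{sec:conv}

\subsection{Expansion in an arbitrary chamber}
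For admissible $m$, put $x^m=z^me_{\mu(m)}$. These elements span $I^{d+1}(C)$. We study the series
\[
S_\gc(x^m)=\sum_{\lambda\in W_\Z}\br{m-\lambda}\,z^\lambda .
\]
An \emph{admissible polynomial} $Q$ is a linear combination of monomials $x^m$ with $m$ admissible and nonnegative. We define $S_\gc(Q)$ by linearity. By Lemma \ref{deform}, it is supported in $K(\gc)$. For any such series, the values of $\psi(z)$ at which it converges absolutely form a convex set.

\begin{lemma}\label{growth}
The series $S_\gc(x^m)$ converges absolutely and locally uniformly on $\psi^{-1}(\Omega(\gc))$.
\end{lemma}

\begin{proof}
Put $m'=m-\lambda$, and apply Lemma \ref{deform} to $m'$ with
\[
\phi_i(y)=\Gamma(y+b_i+m'_i)/\Gamma(y+b_i+1).
\]
The nonzero terms are indexed by $\sigma\in\CB(\gc)$ and by integers $0\le k_i\le-m'_i$, $i\in\sigma$. The corresponding point is given by $u_i+b_i=k_i$, and the term equals
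\[
\frac{\pm1}{\vol(\sigma)}\prod_{i\in\sigma}\frac1{k_i!\,(-m'_i-k_i)!}
\prod_{j\notin\sigma}\frac{\Gamma(u_j+b_j+m'_j)}{\Gamma(u_j+b_j+1)} .
\]
Define $\lambda',\lambda''\in W$ by $\lambda'_i=k_i$ and $\lambda''_i=-m'_i-k_i$ for $i\in\sigma$. Both lie in $K(\gc)$ and have norm $O(1+|\lambda|)$. Moreover
\[
\lambda'+\lambda''=\lambda+O(1),\qquad u=\lambda'+O(1),\qquad u+m'=-\lambda''+O(1).
\]
Stirling's formula and the reflection formula give
\[
\log|\Gamma(y)|=y\log|y|-y+O(\log(2+|y|))
\]
for positive integers $y$, and for real $y$ bounded away from $\Z$. A bounded shift of $y$ on the right is absorbed by the error term. Since $\sum\lambda'_i=\sum\lambda''_i=0$, the logarithm of the modulus of our term is
\[
h(\lambda')+h(\lambda'')+O(\log(2+|\lambda|)).
\]
For $\xi$ in a compact subset of $\Omega(\gc)$, there is $c>0$ with $h(v)\le\lr\xi v-c|v|$ on $K(\gc)$. The number of terms is polynomially bounded in $|\lambda|$. Hence $|\br{m-\lambda}|\,e^{-\lr\xi\lambda}$ is at most a polynomial in $|\lambda|$ times $e^{-c|\lambda|}$.
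\end{proof}

\begin{lemma}\label{contact}
Let $\lambda$ be a contact vector of $\xi\in\partial\Omega(\gc)$. Then the support of $\lambda$ is $I_\Phi$ for some face $\Phi$, and $\xi|_{W_\Phi}=\psi_\Phi(\lambda)$. In particular $\xi\in\psi(\Sigma_\Phi)$.
\end{lemma}

\begin{proof}
The function $\xi-h$ is nonnegative on $K(\gc)$ and vanishes at $\lambda$. Let $I$ be the support of $\lambda$. Suppose that no $a\in V^*$ vanishes on the $\mu_i$ with $i\in I$ and is positive on the others. By the theorem of the alternative, there is $v\in W$ whose coordinates outside $I$ are nonnegative and not all zero. For small $t>0$ we have $\lambda+tv\in K(\gc)$ and
\[
(\xi-h)(\lambda+tv)=\Big(\sum_{i\notin I}v_i\Big)\,t\log t+O(t)<0,
\]
which is absurd. Thus $I=I_\Phi$ for some face. A neighborhood of $\lambda$ in $W_\Phi$ lies in $K(\gc)$, and $h$ is smooth there, with differential $\psi_\Phi(\lambda)$ at $\lambda$. This gives the formula for $\xi|_{W_\Phi}$. The last claim follows from \eqref{amoeba}.
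\end{proof}

\begin{theorem}\label{general}
Let $\gc$ be any chamber, and let $z\in(\C^*)^n$.
\begin{enumerate}
\item If $\psi(z)\in\Omega(\gc)$, then $E(z)\ne0$, and $S_\gc(x^m)$ converges absolutely to $\tres_zx^m$ for every admissible $m$.
\item If $\psi(z)\notin\Omega(\gc)$, then one of the series $S_\gc(x^{\bar\sigma})$, $\sigma$ a basis, does not converge absolutely.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{growth}, the formula
\[
e_\mu\longmapsto\sum_{\mu(m)=\mu}\br m\,z^{-m}
\]
defines a functional on $I^{d+1}(C)$, and its value on $x^m$ is $S_\gc(x^m)$. By Lemma \ref{identities}, it vanishes on each $(\partial_af_z)I^d(C)$ and takes the value $\Vol$ on $H$. So it is the toric residue whenever $E(z)\ne0$. Lemma \ref{logder} now shows that $dE/E$ extends holomorphically to $\psi^{-1}(\Omega(\gc))$. Hence $E$ has no zero there.

(2) Suppose that all these series converge absolutely at $z$. By convexity they do so over some $\xi\in\partial\Omega(\gc)$. By Lemma \ref{contact}, there is $z^0$ with $\psi(z^0)=\xi$ and $E(z^0)=0$. Choose $t\in\R^n$ with $\sum t_i\nu_i\in\gc$, and put $z_i(s)=z_i^0e^{-st_i}$ for $s>0$. The series are supported in $K(\gc)$, so their sums are bounded along this path. By \eqref{recession}, part (1) and Lemma \ref{logder}, the derivative of $\log|E(z(s))|$ is bounded as $s\to0$. This contradicts $E(z^0)=0$.
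\end{proof}

\subsection{Convergence on the boundary}
An admissible polynomial may be evaluated at $u\in W$ by setting $x_i=u_i$. We write $Q|_W$ for the resulting polynomial on $W$.

\begin{prop}\label{boundary}
Let $\xi\in\partial\Omega(\gc)$, and assume that $\xi\notin\psi(\Sigma_\Phi)$ for all faces $\Phi\ne C$. Let $Q$ be an admissible polynomial. Then $S_\gc(Q)$ converges absolutely over $\xi$ if and only if $Q|_W$ vanishes to order at least $3$ at every contact vector of $\xi$.
\end{prop}

\begin{proof}
Let $U$ be the set of $u\in W_\C\cap(\C^*)^n$ with $\psi(u)=\xi$. It contains the contact vectors, by Lemma \ref{contact}.

Let $\psi(z^0)=\xi$. The common zeros on $X$ of the $\partial_af_{z^0}$ lie in the open orbit, which is affine, so they are finite in number. Call them $w_1,\dots,w_N$. They give vectors $u^j=(z_i^0e_{\mu_i}(w_j))_i\in U$, defined up to scale. These are pairwise nonproportional, because $\M$ generates $V_\Z$. Every $u\in U$ arises in this way, with $z^0=u$. By Proposition \ref{node} of the appendix, each $w_j$ is a nondegenerate singular point of $\{f_{z^0}=0\}$, and we may scale $u^j$ to be real and positive on $\gc$.

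\smallskip
\emph{Step 1: the polar part.} By Theorem \ref{general}, the rational function $\tres_zQ$ is $T$-invariant. Its value at $z_i=z_i^0e^{-t_i}$ is therefore a function $R(t)$ of $t=\sum t_i\nu_i\in W_\C^*$. We lift $t$ to $\C^n$ by a fixed real linear section.

Choose a primitive $\gamma\in V_\Z$ in the interior of $C$, and let $Z_z\subset X$ be the set of common zeros of the $\partial_af_z$ with $a(\gamma)=0$. The vector $\gamma$ is not in the span of any proper face $\Phi$. So a point of $Z_z$ in the orbit of $\Phi$ would force $z\in\Sigma_\Phi$. Thus $Z_{z^0}$, and by compactness every nearby $Z_z$, is a finite subset of the open orbit. By Sard's theorem its points are simple for generic $z$. For these $z$, the local formula \cite[Proposition 1.2]{SV2} states that
\[
\tres_zQ=\mathrm{const}\sum_{w\in Z_z}\frac{Q}{f_z\operatorname{Hess}_z}(w).
\]
Here the constant is nonzero, and $\operatorname{Hess}_z$ is the determinant of the second derivatives of $f_z$ in the directions $a$ with $a(\gamma)=0$.

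Near a point of $Z_{z^0}$ where $f_{z^0}\ne0$, the terms add up to a local Grothendieck residue, which is holomorphic in $z$. The remaining points of $Z_{z^0}$ are the $w_j$. They are simple, so they move holomorphically with $z$. Consequently, near $t=0$,
\[
R(t)=\sum_j\frac{A_j(t)}{c_j(t)}+\text{a holomorphic function}.
\]
Here $c_j$ is the critical value $f_z(w_j(z))$, computed on the subtorus $\{e_\gamma=1\}$, and $A_j$ is a unit times $Q(w_j(z))$. The differential of $c_j$ at $0$ is a nonzero multiple of $u^j$.

Fix $j$ and write $u=u^j$. The Horn--Kapranov map
\[
v\longmapsto t(v)=-\sum_i\log(v_i/u_i)\,\nu_i
\]
sends a neighborhood of $[u]$ in $\PP(W_\C)$ to the smooth hypersurface $\{c_j=0\}$. It is a local isomorphism, with inverse $z\mapsto[z_ie_{\mu_i}(w_j(z))]$. Put $B(v,v')=\sum v_iv'_i/u_i$. Then
\[
t(u+v)=-B(v,\cdot)+O(|v|^2),\qquad \lr{t(u+v)}u=\tfrac12B(v,v)+O(|v|^3).
\]
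So the real form $B$ is nondegenerate on $W/\R u$.

Choose $e\in\gc$ with $\lr eu=1$, on a ray independent of $j$, and write $t=se+\eta$ with $\lr\eta u=0$. The hypersurface $\{c_j=0\}$ is a graph $s=s_0(\eta)$, with $s_0(\eta)=\frac12B^{-1}(\eta,\eta)+O(|\eta|^3)$. The function $E$ vanishes on it. By \eqref{recession} and Theorem \ref{general}, we get $\Re s_0(\ii\eta)\le0$ for small real $\eta$. Therefore $B$ is positive definite on $W/\R u$.

Modulo holomorphic functions, $A_j/c_j$ equals $a(\eta)/(s-s_0(\eta))$, where $a$ vanishes at $0$ to the same order as $Q|_W$ at $u$. Put $\Theta(\eta)=-s_0(\ii\eta)$. At the point $t=\varepsilon e+\ii(se+\eta)$, with $s,\eta$ real and $\varepsilon\ge0$, this polar part is
\begin{equation}\label{model}
\frac{a(\ii\eta)}{\varepsilon+\ii s+\Theta(\eta)},\qquad
\Theta(\eta)=O(|\eta|^2),\quad \Re\Theta(\eta)\ge c|\eta|^2,\quad c>0.
\end{equation}

\smallskip
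\emph{Step 2: Fourier coefficients.} Let $\mathbb T$ be the compact torus over $\xi$ in $\operatorname{Hom}(W_\Z,\C^*)$. If $r=1$, then $Q|_W$ either vanishes identically or has no zero except $0$. By \eqref{model}, $R$ is accordingly holomorphic near the circle $\mathbb T$ or has a pole on it, and the proposition follows.

Let $r\ge2$. Then $R$ has finitely many singular points on $\mathbb T$. The function \eqref{model} is bounded, uniformly in $\varepsilon\ge0$, by a multiple of the locally integrable function $(|s|+|\eta|^2)^{-1}$. By dominated convergence, $S_\gc(Q)$ is the Fourier series of the integrable function $R|_{\mathbb T}$.

By Wiener's localization principle, this series converges absolutely if and only if, near each point, $R|_{\mathbb T}$ agrees with a function on $\R^r$ whose Fourier transform is integrable. Apply Lemma \ref{fourier} of the appendix to \eqref{model} with $\varepsilon=0$. The transform of the $j$th polar part, suitably cut off, decreases rapidly outside any conic neighborhood of the ray $\R_{>0}u^j$. It is integrable if and only if $Q|_W$ vanishes to order at least $3$ at $u^j$. The rays are distinct, so different polar parts cannot cancel. Thus $S_\gc(Q)$ converges absolutely if and only if $Q|_W$ vanishes to order at least $3$ on $U$.

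It remains to show that every $u^j$ is a contact vector. Take $Q=x^{\bar\sigma}$ for some basis $\sigma$. Then the $j$th polar part is unbounded, so the direction $u^j$ occurs in the wave front set of $R|_{\mathbb T}$. The Fourier coefficients of $R|_{\mathbb T}$ are supported in the closed cone $K(\gc)$, hence $u^j\in K(\gc)$. Finally $\lr\xi{u^j}=\lr{\psi(u^j)}{u^j}=h(u^j)$.
\end{proof}

\section{The mixed series}\label{sec:mixed}

We return to the data $\A$, $D_k$, $\theta_k$ of the introduction. Let $\beta_1,\dots,\beta_{\nun}$ be the Gale dual of $\A$. These vectors generate the lattice of a space $\gt$ of dimension $\du$, and the origin is interior to their convex hull.

The Cayley sequence lies in $V=\gt\oplus\bigoplus_{k=1}^l\R\gamma_k$. It consists of the vectors $\mu_i=\beta_i+\gamma_k$ for $i\in D_k$, and $\mu_{\nun+k}=\gamma_k$. Thus $n=\nun+l$ and $d+1=\du+l$, and $\gamma=\sum\gamma_k$ is interior to $C$. The space $W$ is identified with $\ga$ over $\Z$, and
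\begin{equation}\label{enlarged}
[\nu_1,\dots,\nu_n]=[\alpha_1,\dots,\alpha_{\nun},-\theta_1,\dots,-\theta_l].
\end{equation}
For $z\in(\C^*)^{\nun}$ put $\tilde z=(z,1,\dots,1)$. Then $\psi(\tilde z)$ and $h$ are the vector $\psi(z)$ and the function $h$ of the introduction. We abbreviate $P(\alpha_1,\dots,\alpha_{\nun})$ to $P(\alpha)$.

The polynomial $Q_P=x_{\nun+1}\cdots x_n\,P(x_1,\dots,x_{\nun})$ is admissible. Its toric residue at $\tilde z$ is
\begin{equation}\label{mixedres}
\tres_{\tilde z}\,e_\gamma P(z_1e_{\mu_1},\dots,z_{\nun}e_{\mu_{\nun}}),
\end{equation}
and the general term of $S_\gc(Q_P)$ at $\tilde z$ is that of \eqref{series}. Theorem \ref{general} gives the following.

\begin{cor}\label{nonnef}
Take any partition and any chamber $\gc$ of the sequence \eqref{enlarged}. If $\psi(z)\in\Omega(\gc)$, then the toric residue \eqref{mixedres} is defined, and the series \eqref{series}, summed over $\lambda\in\ga_\Z\cap K(\gc)$, converges absolutely to it.
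\end{cor}

The next observation is the argument of \cite[Proposition 3.4]{SV2}.

\begin{lemma}\label{samechamber}
If $\gc$ is a chamber of $\A$ and the partition is nef, then $\gc$ is a chamber of \eqref{enlarged}, and the bases in $\CB(\gc)$ involve only the $\alpha_i$.
\end{lemma}

\begin{proof}
Suppose that a point of $\gc$ is a nonnegative combination of some $\alpha_i$ and some $-\theta_k$. Since $\gc+\bar\gc=\gc$, the cone generated by these $\alpha_i$ meets $\gc$. Hence there are at least $r$ of them. This proves the second claim, and shows that $\gc$ lies in a chamber of \eqref{enlarged}. It is the whole chamber, because $\partial\gc$ is covered by cones generated by fewer than $r$ of the $\alpha_i$.
\end{proof}

For a nef partition, therefore, $K(\gc)$ is the set defined in the introduction, and $S_P(z)$ is the series $S_\gc(Q_P)$ at $\tilde z$. We can now state our main result.

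\begin{theorem}\label{main}
Let $\gc$ be a chamber of $\A$ whose closure contains $\theta_1,\dots,\theta_l$. Let $z\in(\C^*)^{\nun}$, and let $P$ range over the homogeneous polynomials of degree $\du$.
\begin{enumerate}
\item If $\psi(z)\in\Omega(\gc)$, then the toric residue \eqref{mixedres} is defined, and $S_P(z)$ converges absolutely to it for every $P$.
\item If $\psi(z)\notin\Omega(\gc)$, then $S_P(z)$ fails to converge absolutely for some $P$.
\item For $P$ outside a finite union of proper linear subspaces, the interior of the set where $S_P$ converges absolutely is $\psi^{-1}(\Omega(\gc))$.
\item Assume that $\theta_1,\dots,\theta_l\in\gc$ and $P(\alpha)\ne0$. Then $S_P(z)$ converges absolutely if and only if $\lr{\psi(z)}\lambda\ge h(\lambda)$ on $K(\gc)$, and $P(\alpha)$ vanishes to order at least $3$ at every nonzero $\lambda\in K(\gc)$ where equality holds.
\end{enumerate}
\end{theorem}

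\begin{remark}
In \cite[Theorem 3.7]{SV2} the series is printed with $\theta_k$ in place of $-\theta_k$. The two versions differ by the substitution $z\mapsto-z$, which does not affect convergence. Our sign, as in \cite{Ka}, is the one which matches $f_{\tilde z}=\sum_ke_{\gamma_k}(1+\sum_{i\in D_k}z_ie_{\beta_i})$.
\end{remark}

Part (2) does not follow from Theorem \ref{general}, because the monomials $x^{\bar\sigma}$ need not have the form $Q_P$. We shall instead find a series belonging to each face of $C$ inside one of the $S_P$. This is where nefness is essential.

\begin{prop}\label{subseries}
Assume that the partition is nef, and let $\Phi$ be a face with $W_\Phi\ne0$. Let $J\subset I_\Phi$ index a basis of the span of $\Phi$, and assume that $\nun+k\in J$ whenever $\gamma_k\in\Phi$. Then there is a polynomial $P$ of degree $\du$ such that the part of $S_P$ supported on $W_\Phi$ is a positive multiple of $S_{\gc_\Phi}(x^J)$.
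\end{prop}

\begin{proof}
If $\Phi=C$, then $x^J$ itself has the form $Q_P$. Assume $\Phi\ne C$, and put
\[
I=I_\Phi,\qquad I'=\{i\le\nun;\ i\notin I\},\qquad L=\{k;\ \gamma_k\notin\Phi\},\qquad p=\codim\Phi-|L|.
\]
Every maximal simplex of the triangulation contains all the $\gamma_k$, and one of them meets $\Phi$ in full dimension. Hence $p\ge0$. Choose $a\in V^*$ which vanishes on $\Phi$ and is positive on $C\setminus\Phi$. By \eqref{rel},
\begin{equation}\label{omega}
\omega:=\sum_{k\in L}a(\gamma_k)\theta_k=\sum_{i\in I'}a(\mu_i)\alpha_i .
\end{equation}
This vector lies in $\bar\gc$ and in the annihilator $W_\Phi^\perp$. Define
\[
P=\Big(\sum_{i\in I'}a(\mu_i)x_i\Big)^p\prod_{i\in J,\ i\le\nun}x_i .
\]
Its degree is $p+\dim\Phi-(l-|L|)=\du$.

By \eqref{Kface}, it suffices to compare coefficients at the lattice points $\lambda\in K(\gc_\Phi)$. Put $m=\epsilon_J-\lambda\in\Z^I$. The coefficient of $S_P$ is the Jeffrey--Kirwan residue of $\omega^p\prod_{i\in I}\nu_i^{m_i-1}/\prod_{i\in I'}\alpha_i$. By Lemma \ref{deform} and linearity, for rational $\varepsilon>0$ it equals
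\begin{equation}\label{epsum}
\sum_{\sigma\in\CB(\gc)}\Res_\sigma
\frac{\omega^p\prod_{i\in I}(\nu_i+b_i)^{m_i-1}}{\prod_{i\in I'}(\alpha_i+\varepsilon b_i)}.
\end{equation}
The residue is taken at the point where $\nu_i=-b_i$ for $i\in\sigma\cap I$ and $\nu_i=-\varepsilon b_i$ for $i\in\sigma\cap I'$. We let $\varepsilon\to0$.

Fix a basis $\sigma$ which contributes, so that $m_i\le0$ on $\sigma\cap I$. Let $(a^j)_{j\in\bar\sigma}$ be the basis of $V^*$ dual to $(\mu_j)_{j\in\bar\sigma}$. Then $\nu_j=-\sum_{i\in\sigma}a^j(\mu_i)\nu_i$. Call $j\in\bar\sigma$ \emph{small} if $a^j$ vanishes on $\Phi$. The number $q$ of small indices is at most $\codim\Phi$, with equality exactly when $|\bar\sigma\cap I|=\dim\Phi$.

We claim that $j=\nun+k$ is small for every $k\in L$. Since $\theta_k=-\nu_j$ lies in $\bar\gc$, the numbers $a^j(\mu_i)$, $i\in\sigma$, are nonnegative. So $a^j\ge0$ on $C$. On the other hand $a^j(\mu(m))=\sum_{i\in\sigma\cap I}m_ia^j(\mu_i)\le0$, and $\mu(m)$ is in the relative interior of $\Phi$. The claim follows.

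Take first the residues at the simple poles indexed by $\sigma\cap I'$. Then $\omega$ becomes a constant of size $O(\varepsilon)$. Each of the $q-|L|$ factors $\alpha_j+\varepsilon b_j$ with $j\in I'$ small becomes $\varepsilon$ times a nonzero constant. The factors with $j\in I'\setminus\sigma$ not small stay away from zero near the point in question, by the choice of the $b_i$. So the term of $\sigma$ is $O(\varepsilon^{\codim\Phi-q})$, and only the bases with $|\bar\sigma\cap I|=\dim\Phi$ survive.

Such a basis is the union of $\sigma_1=\sigma\cap I\in\CB(\gc_\Phi)$ and a basis $\sigma_2\subset I'$ of $W_\Phi^\perp$, and $\vol(\sigma)=\vol(\sigma_1)\vol(\sigma_2)$. Every $\sigma_1\in\CB(\gc_\Phi)$ occurs. Fix $\sigma_1$, and project $W^*$ onto $W_\Phi^\perp$ along the span of the $\nu_i$, $i\in\sigma_1$. A point of $\gc$ is the sum of its projection and a positive combination of these $\nu_i$. Hence $\gc$ projects into a chamber $\gc'$ of $(\alpha_i)_{i\in I'}$, and $\sigma_1\cup\sigma_2\in\CB(\gc)$ if and only if the cone of $\sigma_2$ contains $\gc'$. Summing over $\sigma_2$ by \eqref{fixed}, we find that the limit of \eqref{epsum} is
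\[
\sum_{\sigma_1\in\CB(\gc_\Phi)}
\JK_{\gc'}\Big(\frac{\omega^p}{\prod_{i\in I'}\alpha_i}\Big)\,
\Res_{\sigma_1}\prod_{i\in I}(\nu_i|_{W_\Phi}+b_i)^{m_i-1}.
\]

The chamber $\gc'$ may depend on $\sigma_1$. However, the projection fixes $\omega$, so $\omega$ always lies in the closure of $\gc'$. The first factor is thus the top self-intersection of a nef class on a toric orbifold of dimension $p$. It equals $p!$ times the volume of the polytope
\[
\Big\{y\in\R_{\ge0}^{I'};\ \sum y_i\alpha_i=\omega\Big\}.
\]
This number does not depend on $\sigma_1$. It is positive, because by \eqref{omega} the polytope has a point with all coordinates positive. The remaining sum is $[m]_{\gc_\Phi}$, by Lemma \ref{deform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Corollary \ref{nonnef} and Lemma \ref{samechamber}.

(2) By convexity we may assume that $\xi=\psi(z)\in\partial\Omega(\gc)$. By Lemma \ref{contact} there is a face $\Phi$ with $\xi\in\psi(\Sigma_\Phi)$. Choose a minimal one. By \eqref{amoeba} we have $W_\Phi\ne0$, and by \eqref{Kface} the restriction $\xi|_{W_\Phi}$ lies in the closure of $\Omega(\gc_\Phi)$. The principal determinant of the face vanishes somewhere over this restriction. So it is a boundary point, by Theorem \ref{general}(1).

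By minimality and \eqref{amoeba}, Proposition \ref{boundary} applies to the face. By Lemma \ref{contact}, the contact vectors of $\xi|_{W_\Phi}$ have support $I_\Phi$, so the monomial $x^J$ of Proposition \ref{subseries} does not vanish at them. Therefore $S_{\gc_\Phi}(x^J)$ does not converge absolutely. Neither does the series $S_P$, which contains a multiple of it.

(3) The sum of $S_P$ is a rational function whose denominator divides $E$. The open domain of convergence of a Laurent expansion of such a function is a component of the complement of the amoeba of its reduced denominator \cite[Chapter 6]{GKZ}. So there are finitely many possible domains, and each contains $\Omega(\gc)$. For each one other than $\Omega(\gc)$, the polynomials $P$ whose series converge on it form a linear subspace. This subspace is proper by (2).

(4) A face $\Phi\ne C$ misses some $\gamma_k$, so $\theta_k$ vanishes on $W_\Phi$. As $\theta_k\in\gc$ is positive on $K(\gc)\setminus\{0\}$, we get $K(\gc_\Phi)=0$ from \eqref{Kface}. This forces $W_\Phi=0$ and $\Sigma_\Phi=\emptyset$. Thus Proposition \ref{boundary} applies at every boundary point, and the contact vectors have no zero coordinate. Since $Q_P|_W=P(\alpha)\prod_k(-\theta_k)$, this proves (4) on the closure of $\Omega(\gc)$.

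Suppose that $S_P$ converged absolutely at a point outside the closure. By convexity, it would do so on a nonempty open subset of $\partial\Omega(\gc)$. Such a subset has positive $(r-1)$-dimensional measure. By Lemma \ref{contact} and what we have just proved, each of its points equals $-\sum_{i=1}^n\log|\lambda_i|\,\nu_i$ for some $\lambda\in W$ with nonzero coordinates at which $P(\alpha)$ vanishes. This expression is a smooth function of $[\lambda]\in\PP(W)$, and the zeros of $P(\alpha)$ in $\PP(W)$ form a set of dimension at most $r-2$. Their image has measure zero, a contradiction.
\end{proof}

We close the section with three examples, all with $l=1$. In the first two, $x,y$ are coordinates on $\ga=\R^2$, and we write $z^\lambda=q_1^aq_2^b$ for $\lambda=(a,b)$.

\begin{example}
Let $\A=[x,x,x,y,y,y]$, which corresponds to the bicubic in $\PP^2\times\PP^2$. The partition is ample, and $K(\gc)$ is the positive quadrant. Condition \eqref{ineq} becomes $|q_1|^{1/3}+|q_2|^{1/3}<1/3$. At $|q_1|=|q_2|=1/216$ the contact vectors are the positive multiples of $(1,1)$. At these points the series converges absolutely for $P(\alpha)=x(x-y)^3$, and does not for $P(\alpha)=x^2(x-y)^2$.
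\end{example}

\begin{example}\label{octic}
Let $\A=[x,x,x,y,y,x-2y]$, and let $\gc$ be the open quadrant spanned by $x$ and $y$. This corresponds to the octic in the resolution of $\PP(1,1,2,2,2)$. The class $\theta_1=4x$ is nef but not ample. Again $K(\gc)$ is the positive quadrant. Treating $a\ge2b$ and $a\le2b$ separately, one finds that \eqref{ineq} reads
\[
256\,|q_1|\,\big(1+2|q_2|^{1/2}\big)<1,\qquad 4|q_2|<1.
\]
For $P(\alpha)=x^4$ the series is
\[
\sum_{a\ge2b\ge0}256^a\,2^{2b+1}\binom{a+1}{2b+1}q_1^aq_2^b=\frac2{(1-256q_1)^2-2^{18}q_1^2q_2},
\]
and it converges under the first inequality alone. So ampleness cannot be dropped from Theorem \ref{main}(4).
\end{example}

\begin{example}
The set $K(\gc)$ cannot be replaced by the polar cone of $\gc$. Take the toric del Pezzo surface of degree $6$, with ample cone $\gc$. Let $\lambda',\lambda''$ be the classes of two opposite boundary curves. Then $h(\lambda')=h(\lambda'')=0$, while $h(\lambda'+\lambda'')=2\log2$.

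Let $\omega$ be the pullback of an ample class under the contraction of these curves to $\PP^1\times\PP^1$. It is nonnegative on $K(\gc)$, and vanishes there only on the rays of $\lambda'$ and $\lambda''$. So for any $\varepsilon>0$ and all large $t$, the vector $\xi=\varepsilon\theta_1+t\omega$ lies in $\Omega(\gc)$. Yet $\lr\xi{\lambda'+\lambda''}=2\varepsilon$.
\end{example}

\section{Appendix}

We return to the setting of \S\ref{sec:res}, and prove the two statements used in Proposition \ref{boundary}. The first says that only ordinary double points occur over the boundary points considered there.

\begin{prop}\label{node}
Let $\xi\in\partial\Omega(\gc)$, and assume that $\xi\notin\psi(\Sigma_\Phi)$ for all faces $\Phi\ne C$. Let $u\in W_\C\cap(\C^*)^n$ satisfy $\psi(u)=\xi$. Then a multiple of $u$ is real and positive on $\gc$, and the hypersurface $\{f_u=0\}\subset X$ has a nondegenerate singular point at the identity of the open orbit.
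\end{prop}

\begin{proof}
Choose a basis $\mu_{i_0},\dots,\mu_{i_d}$ of $V$ from $\M$. The functions $y_k=e_{\mu_{i_k}-\mu_{i_0}}-1$, $1\le k\le d$, are local coordinates at the identity. Put $F_z=f_z/e_{\mu_{i_0}}$ and $F=F_u$. Then $F(0)=0$ and $\nabla F(0)=0$. The common zeros of the $\partial_af_u$ on $X$ lie in the open orbit, so they are finite in number. As $F$ is locally constant on its critical set, $0$ is an isolated critical point. Let $\rho$ be its Milnor number.

For $z$ near $u$, let $\delta(z)$ be the product of the values of $F_z$ at its $\rho$ critical points near $0$, counted with multiplicity. This function is holomorphic, and $E$ vanishes wherever $\delta$ does. At these critical points $|\nabla F(y)|=O(|z-u|)$. By the {\L}ojasiewicz gradient inequality, $F(y)=o(|z-u|)$. Each critical value is therefore $\sum_i(z_i-u_i)+o(|z-u|)$. In the coordinates $z_i=u_ie^{-t_i}$ this gives
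\[
\delta=(-\ell(t))^\rho+\text{terms of higher order},\qquad \ell(t)=\sum_iu_it_i.
\]

Let $\Lambda=\{t\in\R^n;\ \sum t_i\nu_i\in\gc\}$. By \eqref{recession} and Theorem \ref{general}, $\delta$ has no small zero with $\Re t\in\Lambda$. Hurwitz's theorem, applied to $\varepsilon^{-\rho}\delta(\varepsilon t)$, shows that $\ell$ has no zero on $\Lambda+\ii\R^n$. If the real and imaginary parts of $u$ were linearly independent, then $\ell(\ii\R^n)=\C$, and there would be such a zero. So after scaling, $u$ is real and $\ell>0$ on $\Lambda$. This proves the first assertion.

Fix $e\in\Lambda$ with $\ell(e)=1$. By the Weierstrass preparation theorem,
\[
\delta(se+\eta)=\text{unit}\cdot\Big(s^\rho+\sum_{k=1}^\rho\delta_k(\eta)s^{\rho-k}\Big),\qquad \ell(\eta)=0.
\]
Fix a real $\eta$, and expand the roots $s$ over the points $\zeta\eta$ as Puiseux series in $\zeta$. The roots are $o(\zeta)$, and they satisfy $\Re s\le0$ for small imaginary $\zeta$.

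Suppose that a root has leading term $c\zeta^\kappa$ with $1<\kappa<2$. For $\arg\zeta=\pi/2+j\pi$, $j\in\Z$, the arguments of this term form an orbit of the rotation by $\kappa\pi$. This rotation has order at least $3$, so the orbit meets the open right half-plane. That is a contradiction. Hence all the roots are $O(\zeta^2)$.

It follows that $\delta_k$ vanishes to order $2k$ on every real line through $0$, and so $\delta_k(\eta)=O(|\eta|^{2k})$ for complex $\eta$. Therefore $|\ell(t)|=O(|t|^2)$ on $\{\delta=0\}$. Equivalently,
\begin{equation}\label{quadratic}
\sum_i(z_i-u_i)=O(|z-u|^2)\quad\text{on }\{\delta=0\}.
\end{equation}

For $y$ near $0$, put $p=-\nabla F(y)$ and $c=-F(y)-p\cdot y$. By changing only the coordinates $z_{i_k}$, we can arrange that $F_z$ is the sum of $F$ and the affine function with gradient $p$ and constant term $c$. This $F_z$ has critical value $0$ at $y$. Moreover $\sum(z_i-u_i)=c$ and $|z-u|=O(|p|+|c|)$. So \eqref{quadratic} gives $c=O(|p|^2)$.

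The map $y\mapsto p$ is a finite branched covering near $0$. Let $p_0$ lie outside the tangent cone of its branch locus. For some $\varepsilon>0$ and all small $s>0$, the ball of radius $\varepsilon s$ about $sp_0$ misses the branch locus. On this ball we may regard $y$ and $c$ as holomorphic functions of $p$, and $dc=-y\cdot dp$. Cauchy's estimate gives $y(sp_0)=O(s)$. Hence $sp_0=-F''(0)\,y(sp_0)+O(s^2)$, which shows that $p_0$ lies in the image of the Hessian matrix $F''(0)$. As $p_0$ was generic, this matrix is invertible.
\end{proof}

In the last lemma, the function $e^{-\ii(ks+v\cdot\eta)}$ has frequency $(k,v)$. In \eqref{model}, the frequency $(1,0)$ is then the vector $u$.

\begin{lemma}\label{fourier}
Let $r\ge2$, and let $a$ and $\Theta$ be analytic near $0\in\R^{r-1}$. Assume that $\Theta(\eta)=O(|\eta|^2)$ and $\Re\Theta(\eta)\ge c|\eta|^2$ with $c>0$, and that $a$ vanishes at $0$ to order exactly $p$. Let $\chi$ be a smooth function on $\R^r$ with sufficiently small support, equal to $1$ near $0$. Then the Fourier transform of
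\[
\frac{\chi(s,\eta)\,a(\eta)}{\ii s+\Theta(\eta)}
\]
decreases rapidly outside any conic neighborhood of the ray $\R_{>0}(1,0)$. It is integrable if and only if $p\ge3$.
\end{lemma}

\begin{proof}
Choose a cutoff $\chi_1(\eta)$ equal to $1$ on the support of $\chi$, and put
\[
Y(s,\eta)=\frac{\chi_1(\eta)a(\eta)}{\ii s+\Theta(\eta)}=\int_0^\infty e^{-\ii ks}\,Y_k(\eta)\,dk,
\qquad Y_k=\chi_1\,a\,e^{-k\Theta}.
\]
Up to a constant, the transform of $Y$ at $(k,v)$ is $\widehat Y_k(v)$ for $k>0$, and it is $0$ for $k<0$. The functions $Y_k$, $0\le k\le1$, are bounded in the Schwartz space. So are the functions $k^{p/2}Y_k(\eta/\sqrt k)$, $k\ge1$, and these have a nonzero limit there as $k\to\infty$. Consequently
\[
|\widehat Y_k(v)|\le C_N\Big(1+\frac{|v|}{\sqrt{1+k}}\Big)^{-N}\text{ for all }N,
\qquad \|\widehat Y_k\|_{L^1}\sim c'k^{-p/2},\quad c'>0.
\]
This proves both assertions for $Y$. Multiplication by $\chi$ convolves the transform with a Schwartz function, which preserves the first one. The function $(1-\chi)Y$ and all its derivatives are square integrable, so its transform is integrable. Hence the second assertion also passes to $\chi Y$.
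\end{proof}

\end{document}
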